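\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ra}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Hopf bifurcations in distributive phosphorylation]{Classification of the sequential and distributive phosphorylation networks that admit Hopf bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Under mass-action kinetics, the sequential and distributive dual phosphorylation cycle has no Hopf bifurcation. Feliu and Kaihnsa proved this for the versions with three intermediate complexes, and Vassena for the cycle with all four. We determine how far this absence extends. Consider a sequential and distributive network with any number of sites, in which every catalytic step passes through a chain of one or more intermediates. We show that it admits a Hopf bifurcation if and only if it has at least two sites and at least five intermediates, and that it then admits stable periodic orbits. In particular, the standard $n$-site cycle admits a Hopf bifurcation exactly when $n\geq 3$. If steps without intermediates are allowed, three sites and a single intermediate suffice. The dual cycle itself oscillates once the kinase can rebind the fully phosphorylated substrate. Finally, we disprove three conjectures of Feliu and Kaihnsa on the removal of reverse reactions. All existence proofs can be checked by hand.

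\vskip 0.1in
\noindent
{\bf Keywords:} Multisite phosphorylation, futile cycle, Hopf bifurcation, singular perturbation, oscillation.

\medskip
\noindent {\bf 2020 MSC:} 37N25, 34C23, 34E15, 92C45.
\end{abstract}

\section{Introduction}

In sequential and distributive phosphorylation, a kinase $K$ and a phosphatase $F$ modify the sites of a substrate in a fixed order, one site per encounter. Writing $S_i$ for the substrate with $i$ phosphorylated sites, the standard model with $n$ sites is
\begin{equation}\label{eq:nsite}
S_{i-1}+K \rightleftharpoons KS_{i-1} \to S_i+K, \qquad S_i+F \rightleftharpoons FS_i \to S_{i-1}+F, \qquad i=1,\dots,n,
\end{equation}
with mass-action kinetics. This network is globally convergent for $n=1$ \cite{AS}, it can be bistable for $n=2$ \cite{HR1}, and the possible number of stable steady states grows without bound with $n$ \cite{TG,FRW}. Oscillations are known for several related models: those with processive or partly processive steps \cite{SK,CMS,RMBS}, those with a cyclic order of the sites \cite{CM}, and cascades \cite{HR2}.

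For \eqref{eq:nsite} itself, the study of Hopf bifurcations has concentrated on the \emph{dual cycle} $n=2$, and the results have been negative. Conradi, Feliu and Mincheva \cite{CFM} excluded them for irreversible versions with two of the four intermediates. Feliu and Kaihnsa \cite[Theorem 4.1]{FK} excluded them for all versions with three intermediates. Recently Vassena \cite{V} excluded them for the full dual cycle. These proofs establish, with computer algebra, the positivity of large polynomials derived from Hurwitz determinants.

It is natural to ask whether these results reflect a general property of the sequential and distributive mechanism. We show that they do not, and we locate the exact boundary. We allow any number of sites, and in each catalytic step a chain of one or more intermediates, as arises when enzyme--product complexes or conformational changes are modelled. Our main result (Theorem~\ref{thm:main}) is that such a network
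\begin{center}
\emph{admits a Hopf bifurcation if and only if it has at least two sites and at least five intermediates.}
\end{center}
In that case the bifurcation can be chosen to create stable periodic orbits. So the dual cycle oscillates as soon as one site or one intermediate is added to it, and \eqref{eq:nsite} oscillates for every $n\geq3$. We are not aware of an earlier proof of either fact. The necessity of the condition for two sites is Vassena's theorem, and for one site it follows from a known argument. Our contribution is the sufficiency.

Our existence results come from four small networks (Theorem~\ref{thm:four}):
\begin{itemize}
\item A network with three sites and one intermediate:
\begin{equation}\label{N1}\tag{$\N_1$}
\begin{gathered}
S_0+K\to S_1+K\to C\to S_2+K\to S_3+K,\\
S_3+F\to S_2+F\to S_1+F\to S_0+F.
\end{gathered}
\end{equation}
\item A network with two sites in which the kinase rebinds $S_2$:
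\begin{equation}\label{N2}\tag{$\N_2$}
S_0+K\to S_1+K\to B\rightleftharpoons S_2+K,\qquad S_2+F\to S_1+F\to D\to S_0+F.
\end{equation}
\item Two networks with two sites in which one step has two intermediates:
\begin{gather}
\begin{gathered}
S_0+K\to C\to S_1+K\to B\to S_2+K,\\ S_2+F\to S_1+F\to D_1\to D_2\to S_0+F,
\end{gathered}\label{N3}\tag{$\N_3$}\\[6pt]
\begin{gathered}
S_0+K\to B\to S_1+K\to C\to S_2+K,\\ S_2+F\to D_1\to D_2\to S_1+F\to S_0+F.
\end{gathered}\label{N4}\tag{$\N_4$}
\end{gather}
\end{itemize}
Network \ref{N2} is not needed for the classification. It shows that the absence of Hopf bifurcations in the dual cycle also depends on the irreversibility of product release (Corollary~\ref{cor:more}).

In each network we let one enzyme be saturated by a substrate of concentration $x$, so that the free enzyme is proportional to $1/x$. This gives a limit system that is either planar or has $1/x$ as its only nonlinearity, and its first Lyapunov coefficient can be computed by hand. We return to the network by singular perturbation theory, as Hell and Rendall \cite{HR2} did for the MAPK cascade. We then pass to larger networks by inheritance arguments like those of Banaji, Boros and Hofbauer \cite{BBH}.

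Feliu and Kaihnsa also conjectured that the reverse reaction of a motif $y\rightleftharpoons Y\to y'$ never affects the capacity for Hopf bifurcations. We give a bimolecular counterexample with three species (Theorem~\ref{thm:counter}).

Our classification concerns Hopf bifurcations. We do not decide whether the dual cycle has periodic orbits that arise in some other way.

Section~\ref{sec:background} fixes the terminology and provides two tools. Section~\ref{sec:enlarge} treats the addition and removal of reactions. Section~\ref{sec:main} contains the classification and the analysis of \ref{N1} and \ref{N2}. The longer analysis of \ref{N3} and \ref{N4} is deferred to Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Reaction networks}
We identify complexes with vectors of non-negative integers. A network with reactions $y_j\to y_j'$ and rate constants $\kappa_j>0$ defines the mass-action system
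\[
\dot x=\sum_j \kappa_j\,x^{y_j}(y_j'-y_j).
\]
Trajectories remain in translates of the span of the vectors $y_j'-y_j$, which we call \emph{stoichiometric classes}. In concrete networks we use the same letter for a species and its concentration.

\subsection{Hopf bifurcations}
A family $\dot\xi=f(\xi,\tau)$ with a real parameter $\tau$ has a \emph{Hopf bifurcation} at a steady state $(\xi_0,\tau_0)$ if the following two conditions hold:
\begin{itemize}
\item The Jacobian matrix has simple eigenvalues $\pm i\omega$ with $\omega>0$, and no other eigenvalue on the imaginary axis.
\item Along the branch of steady states, this pair crosses the axis with non-zero speed.
\end{itemize}
We call the bifurcation \emph{attracting} if, in addition, the other eigenvalues have negative real part and the first Lyapunov coefficient $\ell_1$ is negative. There is then an orbitally asymptotically stable periodic orbit for all $\tau$ close to $\tau_0$ on one side \cite{Kuz}. A network \emph{admits} such a bifurcation if it occurs at a positive steady state, within a stoichiometric class, along a smooth curve $\kappa(\tau)$ of rate constants.

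If the characteristic polynomial along the branch is $z^3+a_1z^2+a_2z+a_3$ with $a_1,a_3>0$, then a simple zero of $a_1a_2-a_3$ is a Hopf bifurcation whose third eigenvalue is negative \cite{Liu}.

The next lemma is a special case of the frequency-domain form of the Hopf theorem \cite{MC}. We include its short proof. Throughout,
\[
\psi(u):=1-\frac1{1+u}=u-u^2+u^3-\cdots .
\]

\begin{lemma}\label{lem:lyap}
For $A\in\R^{s\times s}$ and $\mathbf a,\mathbf c\in\R^s$, consider the system
\begin{equation}\label{eq:lure}
\dot\xi=A\xi+\psi(\mathbf c^\top\xi)\,\mathbf a,
\end{equation}
and put $\Phi(z):=-\mathbf c^\top(zI-A)^{-1}\mathbf a$ and $R:=(1+\Phi)^{-1}-1$. The Jacobian matrix $J$ at the origin satisfies
\[
\det(zI-J)=\det(zI-A)\,(1+\Phi(z)).
\]
Suppose that the only eigenvalues of $J$ on the imaginary axis are simple eigenvalues $\pm i\omega$, $\omega>0$, and that they are not eigenvalues of $A$. Then $\ell_1$ has the sign of
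\[
\Re\frac{\Gamma}{\Phi'(i\omega)},\qquad\text{where}\quad \Gamma:=3+4R(0)+2R(2i\omega).
\]
\end{lemma}

\begin{proof}
We have $J=A+\mathbf a\mathbf c^\top$. The formulas for a rank-one update give the determinant identity and $R(z)=\mathbf c^\top(zI-J)^{-1}\mathbf a$. Let $\mathbf q$ and $\mathbf p^\top$ be right and left eigenvectors of $J$ for $i\omega$, with $\mathbf p^\top\mathbf q=1$. As $i\omega$ is not an eigenvalue of $A$, we have $\mathbf c^\top\mathbf q\neq0$, and we normalize $\mathbf c^\top\mathbf q=1$. Computing the residue of $R$ at $i\omega$ in two ways gives $\mathbf p^\top\mathbf a=1/\Phi'(i\omega)$.

Let $\mathcal Q$ and $\mathcal C$ be the second and third derivatives of the vector field at the origin. By \cite[Chapter 5]{Kuz}, $\ell_1$ is a positive multiple of
\[
\Re\,\mathbf p^\top\Big[\mathcal C(\mathbf q,\mathbf q,\bar{\mathbf q})-2\mathcal Q\big(\mathbf q,J^{-1}\mathcal Q(\mathbf q,\bar{\mathbf q})\big)+\mathcal Q\big(\bar{\mathbf q},(2i\omega I-J)^{-1}\mathcal Q(\mathbf q,\mathbf q)\big)\Big].
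\]
Here $\mathcal Q(\xi,\zeta)=-2(\mathbf c^\top\xi)(\mathbf c^\top\zeta)\,\mathbf a$ and $\mathcal C(\mathbf q,\mathbf q,\bar{\mathbf q})=6\,\mathbf a$. So the bracket equals $(6+8R(0)+4R(2i\omega))\,\mathbf a=2\Gamma\,\mathbf a$.
\end{proof}

To find $\Phi$ in an example, one replaces the time derivative by $z$, treats $\psi$ as an input, and solves for $u=\mathbf c^\top\xi$. The result is $u=-\Phi(z)\psi$.

\subsection{Slow and fast variables}
Let $j\geq1$ be an integer, and let $f_1,f_2$ be smooth near $(\xi_0,v_0,\tau_0,0)$. Consider
\begin{equation}\label{eq:sf}
\dot\xi=f_1(\xi,v,\tau,\e),\qquad \e^j\,\dot v=f_2(\xi,v,\tau,\e).
\end{equation}
Assume that at this point $f_2=0$ and all eigenvalues of $D_vf_2$ have negative real part. Then $f_2(\xi,v,\tau,0)=0$ has a local solution $v=V(\xi,\tau)$, and $\dot\xi=f_1(\xi,V(\xi,\tau),\tau,0)$ is the \emph{limit system}. We allow the case where there are no fast variables $v$.

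\begin{proposition}\label{prop:sf}
If the limit system has a Hopf bifurcation at $(\xi_0,\tau_0)$, then for all small $\e>0$ system \eqref{eq:sf} has a Hopf bifurcation, at a point that tends to $(\xi_0,v_0,\tau_0)$ as $\e\to0$. If the former is attracting, then so is the latter.
\end{proposition}

\begin{proof}
For $j=1$ see \cite[Section 2]{BBH}, whose argument we follow. Replace $\e^j$ by an independent small parameter $\sigma$, and regard $\tau,\e$ as constant slow variables. For any finite $r$, Fenichel's theorem \cite{Fen} gives a locally invariant, normally attracting $C^r$ graph $v=\widetilde V(\xi,\tau,\e,\sigma)$ with $\widetilde V(\xi,\tau,0,0)=V(\xi,\tau)$. Set $\sigma=\e^j$. As $\e\to0$, the family restricted to the graph converges in $C^r$ to the limit system. Having a Hopf bifurcation, or an attracting one, is an open condition on $C^4$ families. Finally, the eigenvalues transverse to the graph have negative real part.
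\end{proof}

\section{Adding and removing reactions and Hopf bifurcations}\label{sec:enlarge}

We use three ways of enlarging a network $G$:
\begin{itemize}
\item[(E1)] Add the reverse of a reaction.
\item[(E2)] Replace a reaction $y\to y'$ by $y\to Y\to y'$, where $Y$ is a new species.
\item[(E3)] Given species $X,E,E'$ of $G$, add a new species $Y$ and the reactions $X+E\to Y+E$ and $Y+E'\to X+E'$.
\end{itemize}
The first two are among the enlargements treated in \cite{BBH}. The third adds a phosphorylation site; compare the induction on the number of sites in \cite{FRW}.

\begin{proposition}\label{prop:inherit}
If $G$ admits a Hopf bifurcation, or an attracting one, then so does every network obtained from $G$ by (E1), (E2) or (E3).
\end{proposition}

\begin{proof}
Let $f(x,\tau)$ be the family for $G$, and let $\mathcal P$ be the class in which the bifurcation occurs. For (E1), give the new reaction the rate constant $\e$. The classes do not change, and Proposition~\ref{prop:sf} applies without fast variables.

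For (E2), let $y\to Y$ keep the rate constant $\kappa$ of $y\to y'$, and give $Y\to y'$ the constant $1/\e$. With $Y=\e v$ and $\xi=x+\e v\,y'$ we obtain
\[
\dot\xi=f(x,\tau),\qquad \e\dot v=\kappa x^y-v .
\]
For (E3), use the constants $1$ and $1/\e$. With $Y=\e v$ and $\xi=x+\e v\,e_X$, where $e_X$ is the unit vector of $X$, we obtain
\[
\dot\xi=f(x,\tau),\qquad \e\dot v=x_Xx_E-x_{E'}\,v .
\]
In both cases $\xi\in\mathcal P$ describes a class of the enlarged network, and $x=\xi$ at $\e=0$. The fast equation has a positive attracting steady state, and the limit system is that of $G$. Apply Proposition~\ref{prop:sf}.
\end{proof}

Now let $G$ contain a motif $y\rightleftharpoons Y\to y'$, where $Y$ occurs in no other complex, and let $G'$ arise by deleting $Y\to y$. Feliu and Kaihnsa \cite[Conjectures 3.1--3.3]{FK} proposed the following statements, in which the Jacobian matrices range over all rate constants and positive steady states:
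\begin{itemize}
\item[(C1)] $G$ admits a Hopf bifurcation if and only if $G'$ does.
\item[(C2)] Some Jacobian matrix of $G$ has purely imaginary eigenvalues $\pm i\omega\neq0$ if and only if some Jacobian matrix of $G'$ does.
\item[(C3)] Every characteristic polynomial of a Jacobian matrix of $G$ also occurs for $G'$.
\end{itemize}
They proved (C3) under additional hypotheses on the motif \cite[Theorem 3.4]{FK}. The ``if'' part of (C1) holds by Proposition~\ref{prop:inherit}. The converse fails.

\begin{theorem}\label{thm:counter}
The network $G$ given by
\[
0\ra{\kappa_1}X_1\ra{\kappa_2}2X_1,\qquad X_1+X_2\ra{\kappa_3}2X_2,\qquad X_2\ra{\kappa_4}0,\qquad
X_1+X_2\underset{\kappa_6}{\overset{\kappa_5}{\rightleftharpoons}}Y\ra{\kappa_7}0
\]
admits a Hopf bifurcation. No Jacobian matrix of $G'$ at a positive steady state has non-zero purely imaginary eigenvalues. Hence (C1), (C2) and (C3) are all false.
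\end{theorem}

\begin{proof}
The system for $G'$ is
\[
\dot X_1=\kappa_1+\kappa_2X_1-(\kappa_3+\kappa_5)X_1X_2,\quad
\dot X_2=(\kappa_3-\kappa_5)X_1X_2-\kappa_4X_2,\quad
\dot Y=\kappa_5X_1X_2-\kappa_7Y .
\]
Its Jacobian matrix is block triangular. At a positive steady state, one block is $-\kappa_7$ and the other is a $2\times2$ matrix with trace $-\kappa_1/X_1<0$. This proves the claim on $G'$.

For $G$ take $\kappa=\big(1,4,3,1,2+\tau,\tfrac{\tau}{2+\tau},\tfrac2{2+\tau}\big)$ with $\tau>0$. Then $(1,1,2+\tau)$ is a steady state, with Jacobian matrix
\[
\begin{bmatrix}-1-\tau&-5-\tau&\tau/(2+\tau)\\ 1-\tau&-\tau&\tau/(2+\tau)\\ 2+\tau&2+\tau&-1\end{bmatrix}
\]
and characteristic polynomial $z^3+(2+2\tau)z^2+(6-3\tau)z+5$. The quadratic $a_1a_2-a_3=6(1+\tau)(2-\tau)-5$ equals $7$ at $\tau=1$ and $-5$ at $\tau=2$. So it has a simple zero in between, which is a Hopf bifurcation.
\end{proof}

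\section{Sequential and distributive networks with any number of sites}\label{sec:main}

Let $n\geq1$ and $p,q\in\Z^n_{\geq0}$. A \emph{sequential and distributive network of type $(p,q)$} consists of the $2n$ \emph{steps}
\begin{align*}
S_{i-1}+K&\to C_{i,1}\to\dots\to C_{i,p_i}\to S_i+K,\\
S_i+F&\to D_{i,1}\to\dots\to D_{i,q_i}\to S_{i-1}+F,\qquad i=1,\dots,n,
\end{align*}
together with the reverses of any chosen reactions other than the last reaction of each step. It has $n$ sites and $m=\sum_i(p_i+q_i)$ intermediates. Network \eqref{eq:nsite} has $p_i=q_i=1$ for all $i$. Exchanging $K$ with $F$ and $S_i$ with $S_{n-i}$ is a symmetry of this family.

\begin{theorem}\label{thm:main}
Let $G$ be a sequential and distributive network with $n$ sites and $m$ intermediates, in which every step has at least one intermediate. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ admits a Hopf bifurcation.
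\item[(ii)] $G$ admits an attracting Hopf bifurcation.
\item[(iii)] $n\geq2$ and $m\geq5$.
\end{itemize}
In particular, network \eqref{eq:nsite} admits a Hopf bifurcation if and only if $n\geq3$, and it then admits stable periodic orbits.
\end{theorem}

We deduce this from the following theorem, whose proof occupies the rest of the paper.

\begin{theorem}\label{thm:four}
Each of the networks \ref{N1}, \ref{N2}, \ref{N3} and \ref{N4} admits an attracting Hopf bifurcation.
\end{theorem}

\begin{corollary}\label{cor:more}
The following networks admit an attracting Hopf bifurcation:
\begin{itemize}
\item[(a)] Every sequential and distributive network with $p_i+q_i\geq1$ for some $1<i<n$.
\item[(b)] The dual cycle with the additional reaction $S_2+K\to KS_1$, and the dual cycle with all reactions reversible.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) we may assume $p_i\geq1$ by symmetry. Place \ref{N1} on the species $S_{i-2},\dots,S_{i+1}$. Add the missing sites at both ends by (E3), then the missing intermediates by (E2), and then the reverse reactions by (E1). For (b), start from \ref{N2}, insert $KS_0$ and $FS_2$ by (E2), and apply (E1). Both claims follow from Theorem~\ref{thm:four} and Proposition~\ref{prop:inherit}.
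\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iii). If $n\geq3$, then (ii) holds by Corollary~\ref{cor:more}(a). If $n=2$, then some step has at least two intermediates, and by symmetry $q_1\geq2$ or $q_2\geq2$. The networks \ref{N3} and \ref{N4} have $p=(1,1)$, and $q=(2,0)$ and $q=(0,2)$ respectively. So $G$ arises from one of them by (E2) and (E1), and (ii) holds again. Clearly (ii) implies (i).

Suppose that (iii) fails. As $m\geq2n$, either $n=2$ and $m=4$, or $n=1$. In the first case, (E1) turns $G$ into network \eqref{eq:nsite} with $n=2$. By the main theorem of \cite{V}, that network has no Hopf bifurcation at a positive steady state, for any positive rate constants. By Proposition~\ref{prop:inherit}, neither has $G$.

For $n=1$ we use reaction coordinates, as in \cite{AS,ES}. Write the system as $\dot x=N\rho(x)$, where $\rho_j$ is the rate of the $j$-th forward reaction minus the rate of its reverse, if present. Each species $X$ is consumed by exactly one forward reaction $j$ and produced by exactly one forward reaction $l\neq j$. Only $\rho_j$ and $\rho_l$ depend on $X$, with $\partial_X\rho_j\geq0\geq\partial_X\rho_l$. So $X$ contributes $(\partial_X\rho_j)(e_l-e_j)^\top$ to row $j$ of the matrix $D\rho\,N$, and $|\partial_X\rho_l|(e_j-e_l)^\top$ to row $l$. Hence $D\rho\,N$ has non-negative off-diagonal entries and zero row sums. By Gershgorin's theorem, its non-zero eigenvalues have negative real part. They are the non-zero eigenvalues of the Jacobian matrix $N\,D\rho$, so (i) fails.
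\end{proof}

Two boundary cases are not decided by these results. One is the general network in which only the steps with $i=1$ or $i=n$ have intermediates and some step has none. The other is the dual cycle in which the only product that rebinds is $S_1$.

We now turn to Theorem~\ref{thm:four}. For each network we give rate constants depending on $\tau$ and $\e$, and affine coordinates on a stoichiometric class that is independent of $\tau$. The symbol $O(\e^j)$ stands for $\e^j$ times a polynomial in $\e$, $\tau$ and these coordinates. In every case it is immediate from the coordinates that all concentrations are positive near the bifurcation point when $\e$ is small.

\subsection{Network \ref{N1}}
Take the rate constants
\begin{gather*}
S_0+K\ra{1/\e}S_1+K\ra{\tau/\e^2}C\ra{\tau/\e}S_2+K\ra{1/\e^4}S_3+K,\\
S_3+F\ra{1/\e}S_2+F\ra{1/\e}S_1+F\ra{1}S_0+F,
\end{gather*}
and coordinates $(y,T,w,r)$ defined by
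\begin{gather*}
F=1,\qquad K=\e^2w,\qquad C=\e-\e^2w,\\
S_1=x:=y-\e+\e^2w,\qquad S_2=\e r,\qquad S_3=T-\e r,\qquad S_0=1/\e-y-T .
\end{gather*}
Thus $y=S_1+C$ and $T=S_2+S_3$. In the order displayed, the seven reaction rates are
\[
w+O(\e),\quad \tau wx,\quad \tau(1-\e w),\quad wr/\e,\quad T/\e-r,\quad r,\quad x .
\]
Therefore
\begin{align*}
\dot y&=w-x+r-\tau+O(\e), & \e^2\dot w&=\tau(1-wx)+O(\e),\\
\dot T&=\tau-r+O(\e), & \e^2\dot r&=T-wr+O(\e).
\end{align*}
At $\e=0$ we have $x=y$. The fast equations give $w=1/x$ and $r=xT$, and their Jacobian matrix is triangular with diagonal $(-\tau x,-w)$. The limit system is
\[
\dot x=1/x-x+xT-\tau,\qquad \dot T=\tau-xT .
\]
At the steady state $(1,\tau)$ the Jacobian matrix has trace $\tau-3$ and determinant $2$. So there is a Hopf bifurcation at $\tau=3$.

At $\tau=3$, put $\xi=\log x$ and $\zeta=(4-x-T)/\sqrt2$. Then
\begin{align*}
\dot\xi&=-\sqrt2\,\zeta+3-e^{\xi}-3e^{-\xi}+e^{-2\xi}=-\sqrt2\,\zeta-\xi^3+O(\xi^4),\\
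\dot\zeta&=\sqrt2\,\sinh\xi .
\end{align*}
The linear part is a rotation and there are no quadratic terms. The planar formula \cite[(3.4.11)]{GH} for the cubic coefficient of the normal form therefore gives $\frac1{16}\partial_\xi^3(-\xi^3)=-\frac38$. Hence $\ell_1<0$, and Proposition~\ref{prop:sf} proves Theorem~\ref{thm:four} for \ref{N1}.

\subsection{Network \ref{N2}}
Take the rate constants
\[
S_0+K\ra{\e}S_1+K\ra{\tau\e^2}B\underset{3}{\overset{3\e}{\rightleftharpoons}}S_2+K,\qquad
S_2+F\ra{\tau/\e}S_1+F\ra{1/\e^4}D\ra{1/\e^2}S_0+F,
\]
and coordinates $(y,b,r,w)$ defined by
\begin{gather*}
B=1+\e^2b,\qquad K=1-\e^2b,\qquad F=\e^2w,\qquad D=1-\e^2w,\\
S_1=x:=y+\e^2w,\qquad S_2=\e+\e^2r,\qquad S_0=\e^{-3}-y-\e^2(b+r).
\end{gather*}
Thus $y=S_1+D-1$. Listing $B\to S_2+K$ before its reverse, the seven rates are
\begin{gather*}
\e^{-2}-b+O(\e),\qquad \tau\e^2x+O(\e^3),\qquad 3\e+O(\e^3),\qquad 3\e+3\e^2r+O(\e^3),\\
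\tau\e^2w+O(\e^3),\qquad wx/\e^2,\qquad \e^{-2}-w .
\end{gather*}
Therefore
\[
\dot y=w-b+O(\e),\quad \dot b=\tau x+3r+O(\e),\quad \dot r=-3r-\tau w+O(\e),\quad \e^4\dot w=1-wx+O(\e).
\]
The fast variable is attracted to $w=1/x$, and the limit system is
\[
\dot x=1/x-b,\qquad \dot b=\tau x+3r,\qquad \dot r=-3r-\tau/x .
\]
It has the steady state $(1,1,-\tau/3)$. With $u=x-1$ we have $1/x=1-\psi(u)$. So the deviations from the steady state satisfy a system of the form \eqref{eq:lure}, with
\[
\det(zI-A)=(z+3)(z^2+\tau),\qquad \Phi(z)=\frac{z^2+3z+3\tau}{(z+3)(z^2+\tau)} .
\]
The characteristic polynomial is $z^3+4z^2+(\tau+3)z+6\tau$, for which $a_1a_2-a_3=12-2\tau$. So there is a Hopf bifurcation at $\tau=6$, where the polynomial is $(z+4)(z^2+9)$ and $\omega=3$. There
\[
R(z)=-\frac{z^2+3z+18}{(z+4)(z^2+9)},\qquad R(0)=-\frac12,\qquad R(6i)=\frac{1+5i}{39},\qquad \frac1{\Phi'(3i)}=\frac{3(-1+7i)}{50}.
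\]
Hence $\Gamma=(41+10i)/39$. As $\Re\big[(-1+7i)(41+10i)\big]=-111$, Lemma~\ref{lem:lyap} gives $\ell_1<0$. Proposition~\ref{prop:sf} now proves Theorem~\ref{thm:four} for \ref{N2}.

\section{Proof of Theorem~\ref{thm:four} for \ref{N3} and \ref{N4}}\label{sec:proof}

The two networks oscillate for the same reason. The kinase is saturated by one substrate and is slowly trapped in the complex $B$ by another, which produces a weakly damped oscillation. The phosphatase returns the product through three stages, and this delay can overcome the damping. We treat both networks together:
\begin{itemize}
\item Step 1: Derive limit systems of the form \eqref{eq:lure}.
\item Step 2: Find the Hopf bifurcation and locate the other eigenvalues.
\item Step 3: Determine the sign of $\ell_1$.
\end{itemize}
Let $\eta>0$ be a small constant, to be fixed before $\e$, and put
\[
\delta:=\eta^3/3,\qquad \mu:=1/\delta,\qquad k:=\tau\delta,\qquad g(z):=\frac{\eta^3}{(z+\eta)^3}.
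\]
Note that $k\mu=\tau$ and $1-g(z)=z(z^2+3\eta z+3\eta^2)/(z+\eta)^3$.

\medskip
\noindent
\textbf{Step 1. The limit systems.} In both networks we set
\begin{gather*}
K=\e w,\qquad B=b,\qquad C=\delta/\e-b-\e w,\\
D_1=\frac1{\eta\e}+d_1,\qquad D_2=\frac1{\eta\e}+d_2,\qquad F=\e^{-2}-d_1-d_2 .
\end{gather*}

For \ref{N3}, take the rate constants
\begin{gather*}
S_0+K\ra{1/\e^2}C\ra{\mu}S_1+K\ra{k\eta}B\ra{2k}S_2+K,\\
S_2+F\ra{1}S_1+F\ra{\eta\e^2}D_1\ra{\eta}D_2\ra{\eta}S_0+F .
\end{gather*}
With $h:=1-3\mu/(2\eta)$, complete the coordinates $(b,r,d_1,d_2,w,v)$ by
\[
S_1=\frac1{\eta\e}+r,\qquad S_2=\e^2v,\qquad S_0=x:=h-r-d_1-d_2+\e w-\e^2v .
\]
Up to terms $O(\e)$, the eight rates are
\[
wx/\e,\quad 1/\e-\mu b,\quad kw,\quad 2kb,\quad v,\quad 1/\e+\eta r,\quad 1/\e+\eta d_1,\quad 1/\e+\eta d_2 .
\]
The terms of order $1/\e$ cancel in the equations for $b,r,d_1,d_2$. The fast equations are
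\[
\e^2\dot w=1-wx+O(\e),\qquad \e^2\dot v=2kb-v+O(\e).
\]
At $\e=0$ they have the attracting steady state $w=1/x$, $v=2kb$. With $x=h-r-d_1-d_2$, the limit system is
\begin{equation}\label{eq:lim3}
\begin{aligned}
\dot b&=k(1/x-2b), & \dot r&=-\mu b-k(1/x-2b)-\eta r,\\
\dot d_1&=\eta(r-d_1), & \dot d_2&=\eta(d_1-d_2).
\end{aligned}
\end{equation}
It has the steady state $b=\frac12$, $r=d_1=d_2=-\mu/(2\eta)$, at which $x=1$. The deviations from it satisfy a system \eqref{eq:lure} with $u=x-1$. The matrix $A$ is triangular with diagonal $(-2k,-\eta,-\eta,-\eta)$. Denoting the deviations by the same letters, we find
\[
(z+2k)\,b=-k\psi,\qquad (z+\eta)\,r=-(\mu+z)\,b,\qquad u=-(r+d_1+d_2)=(\mu+z)\,\frac{1-g}{z}\,b .
\]
So the function $\Phi$ and the characteristic polynomial are
\begin{align*}
\Phi_3(z)&=\frac{(\tau+kz)(1-g(z))}{z(z+2k)},\\
P_3(z)&=(z+2k)(z+\eta)^3+(\tau+kz)(z^2+3\eta z+3\eta^2).
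\end{align*}

For \ref{N4}, take the rate constants
\begin{gather*}
S_0+K\ra{k}B\ra{k}S_1+K\ra{1/\e^2}C\ra{\mu}S_2+K,\\
S_2+F\ra{\eta\e^2}D_1\ra{\eta}D_2\ra{\eta}S_1+F\ra{k\e^2}S_0+F .
\end{gather*}
Complete the coordinates $(y,b,r,d_1,d_2,w)$ by
\[
S_1=x:=y+b+\e w,\qquad S_2=\frac1{\eta\e}+r,\qquad S_0=1/\e-(y+b+r+d_1+d_2).
\]
Thus $y=S_1+C-\delta/\e$. Up to terms $O(\e)$, the eight rates are
\[
kw,\quad kb,\quad wx/\e,\quad 1/\e-\mu b,\quad 1/\e+\eta r,\quad 1/\e+\eta d_1,\quad 1/\e+\eta d_2,\quad kx .
\]
In particular $\dot y=kb+\mu b+\eta d_2-kx+O(\e)$, and the fast equation is again $\e^2\dot w=1-wx+O(\e)$. Using $x=y+b$ in place of $y$, the limit system is
\begin{equation}\label{eq:lim4}
\begin{gathered}
\dot x=\mu b+\eta d_2+k(1/x-x),\qquad \dot b=k(1/x-b),\\
\dot r=-\mu b-\eta r,\qquad \dot d_1=\eta(r-d_1),\qquad \dot d_2=\eta(d_1-d_2).
\end{gathered}
\end{equation}
It has the steady state $x=b=1$, $r=d_1=d_2=-\mu/\eta$. The deviations satisfy a system \eqref{eq:lure} with $u=x-1$ and $\det(zI-A)=(z+k)^2(z+\eta)^3$. Now
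\[
(z+k)\,b=-k\psi,\qquad \eta d_2=-g\mu b,\qquad (z+k)\,u=\mu(1-g)\,b-k\psi,
\]
and hence
\begin{align*}
\Phi_4(z)&=\frac{k}{z+k}+\frac{\tau(1-g(z))}{(z+k)^2},\\
P_4(z)&=(z+k)(z+2k)(z+\eta)^3+\tau z(z^2+3\eta z+3\eta^2).
\end{align*}

\medskip
\noindent
\textbf{Step 2. The eigenvalues.} Let $\Phi$ be either $\Phi_3$ or $\Phi_4$. It is analytic in $(z,\tau,\eta)$ near every point with $z\neq0$ and $\eta=0$. Since $g(z)=3\delta z^{-3}+O(\eta^4)$, the two functions have the same expansion
\begin{equation}\label{eq:exp}
\Phi(z)=\tau z^{-2}+\delta\,\varphi(z)+O(\eta^4),\qquad \varphi(z):=\tau\big(z^{-1}-2\tau z^{-3}-3z^{-5}\big).
\end{equation}
By analyticity, it may be differentiated with respect to $z$ and $\tau$.

The function $1+\tau z^{-2}$ has a simple zero at $z_0=i\sqrt\tau$, with derivative $2/z_0$. Moreover $\varphi(z_0)=3(\tau-\tau^{-1})/z_0$. By the implicit function theorem, $1+\Phi$ has a simple zero
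\[
\lambda(\tau,\eta)=i\sqrt\tau+\tfrac32\,\delta\,(\tau^{-1}-\tau)+O(\eta^4),
\]
which is analytic in $(\tau,\eta)$ near $(1,0)$. As the eigenvalues of $A$ are real, $\lambda$ is a simple eigenvalue of the Jacobian matrix.

The function $\Re\lambda/\delta$ extends analytically to $\eta=0$, where it has a simple zero at $\tau=1$. So for small $\eta$ there is $\tau_\eta=1+O(\eta)$ at which $\lambda$ crosses the imaginary axis with non-zero speed. There $\lambda=i\omega$ with $\omega=1+O(\eta)$.

From now on $\tau=\tau_\eta$. As $\eta\to0$ we have, locally uniformly in $\zeta$,
\[
\eta^{-2}P_3(\eta\zeta)\to\zeta^2+3\zeta+3,\qquad \eta^{-3}P_4(\eta\zeta)\to\zeta(\zeta^2+3\zeta+3).
\]
So both polynomials have two roots $\frac\eta2(-3\pm i\sqrt3)+o(\eta)$, and these have negative real part. Together with $\pm i\omega$, they account for all roots of $P_3$. The fifth root of $P_4$ is real, and it is negative because all coefficients of $P_4$ are positive. Thus \eqref{eq:lim3} and \eqref{eq:lim4} have a Hopf bifurcation at $\tau_\eta$ whose other eigenvalues have negative real part.

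\medskip
\noindent
\textbf{Step 3. The first Lyapunov coefficient.} On the imaginary axis, $\tau z^{-2}$ is real and its derivative is purely imaginary. For $\tau=1$ we have
\[
\varphi'(i)=1+6-15=-8,\qquad \varphi(2i)=-\tfrac i2-\tfrac i4+\tfrac{3i}{32}=-\tfrac{21}{32}\,i .
\]
So \eqref{eq:exp} gives
\begin{align*}
\Re\Phi'(i\omega)&=-8\delta+O(\eta^4), & \Im\Phi'(i\omega)&=-2+O(\eta),\\
\Re\Phi(2i\omega)&=-\tfrac14+O(\eta), & \Im\Phi(2i\omega)&=-\tfrac{21}{32}\,\delta+O(\eta^4).
\end{align*}
The values $\Phi_3(0)=3\tau/(2k\eta)$ and $\Phi_4(0)=1$ are positive, so $\theta:=(1+\Phi(0))^{-1}$ lies in $(0,1)$. The quantity $\Gamma$ of Lemma~\ref{lem:lyap} equals $-3+4\theta+2(1+\Phi(2i\omega))^{-1}$. Hence
\[
\Re\Gamma=4\theta-\tfrac13+O(\eta),\qquad \Im\Gamma=\tfrac73\,\delta+O(\eta^4),
\]
and therefore
\[
|\Phi'(i\omega)|^2\,\Re\frac{\Gamma}{\Phi'(i\omega)}=\Re\Gamma\,\Re\Phi'(i\omega)+\Im\Gamma\,\Im\Phi'(i\omega)=-(2+32\theta)\,\delta+O(\eta^4).
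\]
As $\delta=\eta^3/3$ and $\theta>0$, this is negative for small $\eta$.

Fix such an $\eta$. By Lemma~\ref{lem:lyap} and Step 2, the Hopf bifurcations of \eqref{eq:lim3} and \eqref{eq:lim4} are attracting. By Proposition~\ref{prop:sf}, they persist in \ref{N3} and \ref{N4} for all small $\e>0$. This completes the proof of Theorem~\ref{thm:four}, and with it the proof of Theorem~\ref{thm:main}. \qed

\end{document}
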